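\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}

\newcommand{\Reals}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ut}{\underline{t}}

\begin{document}

\title{An Elementary Proof of the Ram--Sason\\ R\'enyi Entropy Power Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short, self-contained proof of the two R\'enyi entropy
power inequalities (R-EPIs) of Ram and Sason, for every order $\alpha>1$,
every dimension, every number of summands and arbitrary densities. The
sharpened Young's inequality is not assumed. It is derived by moving several
independent random variables to the left and observing that the probability
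that their sum is negative can increase by at most one. Completing a square
and comparing an arithmetic mean with a geometric mean then produce the exact
constant. The optimization behind the second R-EPI, originally handled by
eigenvalue interlacing and Lagrange duality, is settled by the
Cauchy--Schwarz inequality.
\end{abstract}

\section{Introduction}

Shannon's entropy power inequality (EPI) \cite{Shannon,Stam} says that the
entropy power of a sum of independent random vectors is at least the sum of
their entropy powers. Its connection with the sharpened Young's inequality
\cite{Beckner,BL} is naturally expressed through R\'enyi entropies
\cite{DCT}, and this suggests looking for an EPI in which all the entropies
have one common order.

\begin{definition}[R\'enyi entropy power]
Let $X$ have a density $f$ on $\Reals^d$. For $\alpha\in(1,\infty)$, put
$\alpha'=\frac{\alpha}{\alpha-1}$ and
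\begin{align}
N_\alpha(X)=\|f\|_\alpha^{-2\alpha'/d}\in[0,\infty).
\end{align}
As $\alpha\to\infty$, this quantity tends to $N_\infty(X)=\|f\|_\infty^{-2/d}$.
\end{definition}

Throughout, $X_1,\ldots,X_n$ are independent random vectors with densities
$f_1,\ldots,f_n$ on $\Reals^d$. We write $S_n=\sum_{k=1}^nX_k$ and
$N_k=N_\alpha(X_k)$. Logarithms are natural, and $0^0=1$.

Bercher and Vignat \cite{BV} noted that $N_\alpha(S_n)\ge\max_kN_k$. Bobkov
and Chistyakov \cite{BC} proved the R\'enyi entropy power inequality (R-EPI)
\begin{align}\label{eq:BC}
N_\alpha(S_n)\ge c_\alpha\sum_{k=1}^nN_k,\qquad
c_\alpha=\tfrac1e\,\alpha^{\frac1{\alpha-1}}.
\end{align}
Ram and Sason \cite{RS} strengthened \eqref{eq:BC} in two ways. Their first
theorem has a larger constant, which depends on $n$. Their second theorem
also uses the ratios of the $N_k$, and it dominates both earlier bounds.
These results are Theorems~\ref{thm:one} and~\ref{thm:two} below. Wu and Li
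\cite{WuLi} recently showed that the first constant is the best one valid in
all dimensions.

\begin{question}
How little is needed to prove these two theorems from first principles?
\end{question}

The proofs in \cite{BC,RS} quote the sharpened Young's inequality, which
carries the analytic difficulty. The shortest complete arguments known to us
supply this step in one of the following ways.
\begin{itemize}
\item Barthe \cite{Barthe} approximates two functions by positive continuous
ones, conjugates their monotone transport maps by a rotation, changes
variables in the plane, and applies H\"older's inequality along lines. The
constant is then computed from Gaussians, and more summands are reached by
induction.
\item Rioul \cite{Rioul18,Rioul19} proves Theorem~\ref{thm:one} along related
lines for regular densities. He uses diffeomorphisms which transport
Gaussians, a rotation, relative and conditional R\'enyi entropies, and
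induction on $n$.
\item The heat-flow proofs \cite{CLL,BB,Toscani} show that a functional is
monotone along a diffusion, and identify its limits at time zero and at
infinity.
\end{itemize}
For Theorem~\ref{thm:two}, \cite{RS} needs four further appendices. They
treat the eigenvalues of a Hessian, the Karush--Kuhn--Tucker conditions, the
uniqueness of a root, and its limit as $\alpha\to\infty$.

Our proof of the analytic step differentiates a single probability. It treats
all $n$ and all densities at once. It needs no approximation, transport
theorem, rotation, Jacobian determinant or differential equation, and the
constant appears without a separate computation. For
Theorem~\ref{thm:two}, a two-line lemma gives the concavity from which the
contents of the four appendices follow quickly.

The inequalities proved here are all known; the contribution is the proof.
Its closest predecessor is Barthe's \cite{Barthe,Barthe2}, from which we take
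the matching of distribution functions with a Gaussian one and the use of the
arithmetic--geometric mean (AM--GM) inequality. What we have not seen
elsewhere is the derivation of the convolution inequality from
\eqref{eq:budget} below, which takes the place of his change of variables.
Differentiating the probability of a monotone event one coordinate at a time
is the idea of the Margulis--Russo formula \cite{Russo}, and shifts of normal
scores are familiar as the Wang transform \cite{Wang}. The passage from
Young's inequality to Theorem~\ref{thm:one} follows \cite{BC,RS}.

Section~\ref{sec:tools} proves all the tools. Sections~\ref{sec:one}
and~\ref{sec:two} derive the two R-EPIs and their properties, and
Section~\ref{sec:summary} is a summary.

\section{Analytical Tools}\label{sec:tools}

\subsection{A Convolution Inequality}

Let $H$ be the set of $(x_0,\ldots,x_n)\in(\Reals^d)^{n+1}$ with
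$x_0+\cdots+x_n=0$. An integral over $H$ is a Lebesgue integral with respect
to any $n$ of these $n+1$ vectors. The choice does not matter, since
translations and reflections preserve Lebesgue measure. The following is the
sharpened Young's inequality \cite{Beckner,BL} in its symmetric form.

\begin{proposition}\label{prop:young}
Let $s_0,\ldots,s_n\in[0,1)$ have sum $1$, and let $\rho_0,\ldots,\rho_n$ be
non-negative integrable functions on $\Reals^d$. Then
\begin{align}\label{eq:young}
\int_H\prod_{k=0}^n\rho_k(x_k)^{1-s_k}
\le K^{d/2}\prod_{k=0}^n\|\rho_k\|_1^{1-s_k},
\qquad K=\prod_{k=0}^n\frac{s_k^{s_k}}{(1-s_k)^{1-s_k}}.
\end{align}
\end{proposition}

\begin{IEEEproof}
It suffices to treat $d=1$. Indeed, the general case follows by applying the
scalar inequality to the first coordinates, with the others fixed, and then
the inequality in dimension $d-1$ to the marginals of the $\rho_k$. By
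homogeneity, we may also assume that each $\rho_k$ is a probability density.

Let $\varphi(z)=e^{-\pi z^2}$, and let $\Phi$ be its distribution function.
Let $F_k$ be the distribution function of $\rho_k$, and put
$z_k=\Phi^{-1}\circ F_k$. On the interval $I_k=\{0<F_k<1\}$, the function
$z_k$ is non-decreasing and locally absolutely continuous, with
\begin{align}\label{eq:score}
\rho_k=\varphi(z_k)\,z_k'\quad\text{a.e.}
\end{align}
Outside $I_k$ we have $z_k=\pm\infty$ and $\rho_k=0$ a.e. For $\tau\in\Reals$,
define
\begin{align}
y_k=\sqrt{1-s_k}\,z_k(x)+\sqrt{s_k}\,\tau,\qquad G_k(x,\tau)=\Phi(y_k).
\end{align}
Then $G_k(\cdot,\tau)$ is a distribution function. Its density $g_k$ and its
$\tau$-derivative $\dot G_k$ vanish outside $I_k$, and on $I_k$ they are
\begin{align}\label{eq:derivatives}
g_k=\sqrt{1-s_k}\,z_k'\,\varphi(y_k),\qquad
\dot G_k=\sqrt{s_k}\,\varphi(y_k).
\end{align}

Take independent random variables with distribution functions
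$G_k(\cdot,\tau_k)$, and let $P(\tau_0,\ldots,\tau_n)$ be the probability that
their sum is negative. Conditioning on all but the $k$-th variable gives
\begin{align}
P=\int_HG_k\prod_{j\ne k}g_j,\qquad\text{so}\qquad
\frac{\partial P}{\partial\tau_k}=\int_H\dot G_k\prod_{j\ne k}g_j,
\end{align}
where a function with index $j$ is evaluated at $(x_j,\tau_j)$. The
differentiation is justified because $\dot G_k$ is bounded. The partial
derivatives are continuous, because $\dot G_k$ is Lipschitz in $\tau_k$
uniformly in $x_k$, and $\tau_j\mapsto g_j$ is continuous in $L^1$ by
Scheff\'e's lemma.

Now set every $\tau_k$ equal to $\tau$. Since $0\le P\le1$, the chain rule,
\eqref{eq:derivatives} and Tonelli's theorem give
\begin{align}\label{eq:budget}
1\ge\int_\Reals\frac{\mathrm d}{\mathrm d\tau}P(\tau,\ldots,\tau)\dd\tau
=\int_H\Biggl(\int_\Reals\prod_{j=0}^n\varphi(y_j)\dd\tau\Biggr)
\Biggl(\sum_{k=0}^n\sqrt{s_k}\prod_{j\ne k}\sqrt{1-s_j}\,z_j'\Biggr),
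\end{align}
where the integral over $H$ is restricted to $x_j\in I_j$ for all $j$.

We bound the two factors separately. With $b=\sum_j\sqrt{s_j(1-s_j)}\,z_j$,
we have $\sum_jy_j^2=\sum_j(1-s_j)z_j^2+(\tau+b)^2-b^2$. Hence
\begin{align}\label{eq:square}
\int_\Reals\prod_j\varphi(y_j)\dd\tau
=e^{\pi b^2}\prod_j\varphi(z_j)^{1-s_j}\ge\prod_j\varphi(z_j)^{1-s_j}.
\end{align}
The AM--GM inequality with the weights $s_k$ (omitting those which vanish),
together with $\sum_{k\ne j}s_k=1-s_j$, gives
\begin{align}\label{eq:amgm}
\sum_k\sqrt{s_k}\prod_{j\ne k}\sqrt{1-s_j}\,z_j'
\ge\prod_ks_k^{-s_k/2}\prod_j\bigl(\sqrt{1-s_j}\,z_j'\bigr)^{1-s_j}
=K^{-1/2}\prod_j(z_j')^{1-s_j}.
\end{align}
By \eqref{eq:score}, the product of the right sides of \eqref{eq:square} and
\eqref{eq:amgm} is $K^{-1/2}\prod_j\rho_j^{1-s_j}$. Substituting it into
\eqref{eq:budget} proves \eqref{eq:young}.
\end{IEEEproof}

\begin{remark}
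Suppose that all $s_k>0$ and $z_k(x)=x/\sqrt{s_k(1-s_k)}$, so that each
$\rho_k$ is Gaussian. Then $b=\sum_kx_k=0$ on $H$, the numbers averaged in
\eqref{eq:amgm} are equal, and $P$ runs from $0$ to $1$. No step loses
anything, which explains the coefficients in $y_k$.
\end{remark}

\subsection{An Inequality on the Simplex}

Let $\mathcal P^n$ be the set of probability vectors $\ut=(t_1,\ldots,t_n)$.
The next lemma is the differential form of the concavity of
$\sum_k[(1-t_k)\log(1-t_k)-t_k\log t_k]$ on $\mathcal P^n$, which is due to
Vontobel \cite[Theorem~20]{Vontobel}.

\begin{lemma}\label{lem:cs}
Let $n\ge2$, let $\ut\in\mathcal P^n$ have positive entries, and let
$v_1,\ldots,v_n$ be real numbers with sum $0$. Then
\begin{align}
\sum_{k=1}^n\frac{v_k^2}{1-t_k}\le\sum_{k=1}^n\frac{v_k^2}{t_k}.
\end{align}
\end{lemma}

\begin{IEEEproof}
We have $v_k=\sum_j(\delta_{jk}-t_k)v_j$ and
$\sum_jt_j(\delta_{jk}-t_k)^2=t_k(1-t_k)$. By Cauchy--Schwarz,
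$v_k^2\le t_k(1-t_k)\sum_jv_j^2/t_j$. Divide by $1-t_k$ and sum over $k$.
\end{IEEEproof}

\subsection{A Family of Bounds on the R\'enyi Entropy Power}

For $\ut\in\mathcal P^n$, define
\begin{align}\label{eq:B}
B_\alpha(\ut)=\alpha^{\frac1{\alpha-1}}\prod_{k=1}^n
\Bigl(\frac{N_k}{t_k}\Bigr)^{t_k}\Bigl(1-\frac{t_k}{\alpha'}\Bigr)^{\alpha'-t_k},
\end{align}
where a factor with $t_k=0$ equals $1$. At the $k$-th vertex of
$\mathcal P^n$, the value of $B_\alpha$ is $N_k$.

\begin{corollary}\label{cor:family}
For all $\alpha\in(1,\infty)$ and $\ut\in\mathcal P^n$, we have
$N_\alpha(S_n)\ge B_\alpha(\ut)$.
\end{corollary}

\begin{IEEEproof}
We may assume that $N_k>0$ whenever $t_k>0$, since otherwise
$B_\alpha(\ut)=0$. Put $s_0=1/\alpha$, and for $k\ge1$ put $s_k=t_k/\alpha'$
and $p_k=1/(1-s_k)$. Since $1/p_k=(1-t_k)+t_k/\alpha$ and $\|f_k\|_1=1$,
H\"older's inequality gives $\|f_k\|_{p_k}\le\|f_k\|_\alpha^{t_k}$. Let
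$w\ge0$ satisfy $\|w\|_{\alpha'}=1$. Proposition~\ref{prop:young}, with
$\rho_0(x)=w(-x)^{\alpha'}$ and $\rho_k=f_k^{p_k}$, yields
\begin{align}
\mathbb E\,w(S_n)\le K^{d/2}\prod_{k=1}^n\|f_k\|_\alpha^{t_k}.
\end{align}
The supremum of the left side over $w$ is the $L^\alpha$ norm of the density
of $S_n$. Raising to the power $-2\alpha'/d$ gives
$N_\alpha(S_n)\ge K^{-\alpha'}\prod_kN_k^{t_k}$. This is the claim, because
\[
K^{-\alpha'}=\frac{\alpha^{\frac1{\alpha-1}}}{\alpha'}\prod_{k=1}^n
\Bigl(\frac{\alpha'}{t_k}\Bigr)^{t_k}\Bigl(1-\frac{t_k}{\alpha'}\Bigr)^{\alpha'-t_k}
\]
and $\sum_kt_k=1$.
\end{IEEEproof}

\section{The R-EPI with a Closed-Form Constant}\label{sec:one}

\begin{theorem}[{\cite[Theorem~1]{RS}}]\label{thm:one}
For all $\alpha\in(1,\infty)$ and $n,d\ge1$,
\begin{align}\label{eq:one}
N_\alpha(S_n)\ge c_\alpha^{(n)}\sum_{k=1}^nN_\alpha(X_k),\qquad
c_\alpha^{(n)}=\alpha^{\frac1{\alpha-1}}\Bigl(1-\frac1{n\alpha'}\Bigr)^{n\alpha'-1}.
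\end{align}
Moreover:
\begin{enumerate}
\item $c_\alpha^{(n)}$ is strictly larger than the constant $c_\alpha$ in
\eqref{eq:BC}.
\item $c_\alpha^{(n)}\to c_\alpha$ as $n\to\infty$.
\item As $\alpha\downarrow1$, $c_\alpha^{(n)}$ tends to $1$, the constant of
the EPI.
\item For $\alpha=\infty$, the inequality holds with the limiting constant
$(1-\frac1n)^{n-1}$. For $n=2$ this constant is $\frac12$, and it is optimal.
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
We may assume that $\sum_jN_j>0$. Choose $t_k=N_k/\sum_jN_j$ in
Corollary~\ref{cor:family}, so that $\prod_k(N_k/t_k)^{t_k}=\sum_jN_j$. The
function $\eta(x)=(\alpha'-x)\log(1-x/\alpha')$ is strictly convex on $[0,1]$.
Therefore
\begin{align}\label{eq:jensen}
\sum_{k=1}^n\eta(t_k)\ge n\,\eta\Bigl(\frac1n\Bigr)
=(n\alpha'-1)\log\Bigl(1-\frac1{n\alpha'}\Bigr),
\end{align}
with equality only when all the $N_k$ are equal. This proves \eqref{eq:one}.

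For $m>1$, the number $(1-\frac1m)^{m-1}$ exceeds $\frac1e$, and it tends to
$\frac1e$ as $m\to\infty$. Also, $\alpha^{1/(\alpha-1)}\to e$ as
$\alpha\downarrow1$. Taking $m=n\alpha'$ gives Items~1)--3). For Item~4), let
$\alpha\to\infty$ in \eqref{eq:one}. If $X_1$ and $X_2$ are uniform on
$[0,1]^d$, then $N_\infty(X_1)=N_\infty(X_2)=N_\infty(X_1+X_2)=1$, so $\frac12$
cannot be increased.
\end{IEEEproof}

\section{The Tightened R-EPI}\label{sec:two}

\subsection{The Optimal Weights for $n\ge2$}

Let $B_\alpha^\star=\sup_{\mathcal P^n}B_\alpha$, which does not depend on the
order of the summands. If all the $N_k$ vanish, then $B_\alpha^\star=0$.
Otherwise, label the summands so that $N_n$ is the largest entropy power. For
$k<n$ and $x\in[0,1]$, put
\begin{align}\label{eq:psi}
c_k=\frac{N_k}{N_n},\qquad
\psi_k(x)=\tfrac12\Bigl(\alpha'-\sqrt{\alpha'^{\,2}-4c_k\,x(\alpha'-x)}\Bigr).
\end{align}

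\begin{proposition}\label{prop:max}
The equation
\begin{align}\label{eq:root}
x+\sum_{k=1}^{n-1}\psi_k(x)=1
\end{align}
has exactly one solution $x\in[0,1]$, and
$\ut^\star=(\psi_1(x),\ldots,\psi_{n-1}(x),x)$ is the only maximizer of
$B_\alpha$ on $\mathcal P^n$.
\end{proposition}

\begin{IEEEproof}
If $N_k=0$, then $\psi_k\equiv0$, and $B_\alpha(\ut)=0$ unless $t_k=0$. Such
indices can be deleted, and the claim is trivial if only one index remains.
So assume that $n\ge2$ and all $N_k>0$. The function $L=\log B_\alpha$ is then
continuous on $\mathcal P^n$, and
\begin{align}\label{eq:gradient}
\frac{\partial L}{\partial t_k}=\log\frac{\alpha'N_k}{t_k(\alpha'-t_k)}-2.
\end{align}
This tends to $+\infty$ as $t_k\downarrow0$ and is finite for $0<t_k\le1$, so
every maximizer has positive entries. At a point with positive entries, the
second derivative of $L$ in a direction $\underline v\ne0$ with $\sum_kv_k=0$
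is
\begin{align}\label{eq:hessian}
\sum_{k=1}^n\Bigl(\frac{v_k^2}{\alpha'-t_k}-\frac{v_k^2}{t_k}\Bigr)<0,
\end{align}
by Lemma~\ref{lem:cs} and $\alpha'>1$. Thus $L$ has a unique maximizer. It is
the only positive vector in $\mathcal P^n$ at which the derivatives
\eqref{eq:gradient} are all equal, that is, at which
\begin{align}\label{eq:stationary}
t_k(\alpha'-t_k)=c_k\,t_n(\alpha'-t_n),\qquad k<n.
\end{align}

View \eqref{eq:stationary} as a quadratic equation in $t_k$. Since $c_k\le1$,
the number $\alpha'-t_n$ lies between its roots. As
$t_k\le1-t_n<\alpha'-t_n$, the maximizer takes the smaller root, which is
$\psi_k(t_n)$. Hence its last entry solves \eqref{eq:root}. Conversely, any
solution $x\in[0,1]$ of \eqref{eq:root} is positive, because $\psi_k(0)=0$. It
therefore defines a positive vector in $\mathcal P^n$ satisfying
\eqref{eq:stationary}, and this vector must be the maximizer.
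\end{IEEEproof}

We can now state the second theorem. In \cite{RS}, the bound
$B_\alpha(\ut^\star)$ is written as $\exp(f_0(\ut^\star))\sum_kN_k$.

\begin{theorem}[{\cite[Theorem~2]{RS}}]\label{thm:two}
Let $\alpha\in(1,\infty)$, let $N_n=\max_kN_k>0$, and let $\ut^\star$ be given
by \eqref{eq:psi} and \eqref{eq:root}. Then
\begin{align}\label{eq:two}
N_\alpha(S_n)\ge B_\alpha(\ut^\star)=B_\alpha^\star.
\end{align}
Moreover:
\begin{enumerate}
\item $B_\alpha^\star\ge c_\alpha^{(n)}\sum_kN_k$, with equality if and only
if all the $N_k$ are equal.
\item $B_\alpha^\star\ge\max_kN_k$, strictly if at least two of the $N_k$ are
positive. Put $M_k=N_\infty(X_k)$, and label the summands so that $M_n$ is the
largest of these numbers. Then $\lim_{\alpha\to\infty}B_\alpha^\star$ exists,
and it equals $M_n$ if and only if $\sum_{k<n}M_k\le M_n$.
\item For $n=2$, the bound has a closed form (Corollary~\ref{cor:two}).
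\item $B_\alpha^\star/\sum_kN_k\to1$ as $\alpha\downarrow1$.
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
Corollary~\ref{cor:family} and Proposition~\ref{prop:max} give \eqref{eq:two}.

\emph{Item 1).} The proof of Theorem~\ref{thm:one} gives the inequality, and
\eqref{eq:jensen} is strict unless the $N_k$ are equal. If they are equal,
then \eqref{eq:stationary} holds at the uniform vector, where
$B_\alpha=c_\alpha^{(n)}\sum_kN_k$.

\emph{Item 2).} The $N_k$ are the values of $B_\alpha$ at the vertices. If two
of them are positive, the unique maximizer is not a vertex. This proves the
first assertion.

As $\alpha\to\infty$, $B_\alpha(\ut)$ converges for each $\ut$ to
\[
B_\infty(\ut)=\prod_{k=1}^n(M_k/t_k)^{t_k}(1-t_k)^{1-t_k}.
\]
Also, $\limsup B_\alpha(\ut_\alpha)\le B_\infty(\ut)$ whenever
$\ut_\alpha\to\ut$. Indeed, the only discontinuity in \eqref{eq:B} is that of
$(N,t)\mapsto N^t$ at $(0,0)$, where this function is upper semicontinuous.
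By compactness, $B_\alpha^\star\to\max B_\infty$.

It remains to decide when the last vertex, where $B_\infty=M_n$, maximizes
$B_\infty$. Delete the indices with $M_k=0$; the claim is trivial if fewer
than two remain. By Lemma~\ref{lem:cs}, the left side of \eqref{eq:hessian} is
non-positive for $\alpha'=1$, so $\log B_\infty$ is concave. For
$\underline u\in\mathcal P^{n-1}$ and $\varepsilon\downarrow0$, the terms in
$\varepsilon\log\varepsilon$ cancel and
\begin{align}
\log B_\infty(\varepsilon\underline u,1-\varepsilon)
=\log M_n+\varepsilon\sum_{k<n}u_k\log\frac{M_k}{M_nu_k}+O(\varepsilon^2).
\end{align}
By concavity, the vertex is a maximizer if and only if the coefficient of
$\varepsilon$ is non-positive for every $\underline u$. By Jensen's
inequality, the largest value of this coefficient is
$\log(\sum_{k<n}M_k/M_n)$, attained when $u_k$ is proportional to $M_k$.

\emph{Item 3)} is proved in the next subsection.

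\emph{Item 4).} The AM--GM inequality gives
$\prod_k(N_k/t_k)^{t_k}\le\sum_kN_k$. Since $\eta$ is convex and $\eta(0)=0$,
we have $\sum_k\eta(t_k)\le\eta(1)=-\frac{\log\alpha}{\alpha-1}$. Hence
$c_\alpha^{(n)}\le B_\alpha^\star/\sum_kN_k\le1$, and Item~3) of
Theorem~\ref{thm:one} applies.
\end{IEEEproof}

\subsection{The Closed Form for $n=2$}

\begin{corollary}\label{cor:two}
Let $N_1\le N_2$ with $N_2>0$, and put $\beta=N_1/N_2$. Then
$N_\alpha(X_1+X_2)\ge B_\alpha^\star=B_\alpha(t,1-t)$, where
\begin{align}\label{eq:closed}
t=\frac{2\beta(\alpha'-1)}
{\alpha'(1+\beta)-2\beta+\sqrt{\alpha'^{\,2}(1+\beta)^2-8\alpha'\beta+4\beta}}.
\end{align}
As $\alpha\to\infty$, this bound tends to $\max\{N_\infty(X_1),N_\infty(X_2)\}$.
\end{corollary}

\begin{IEEEproof}
With $\ut^\star=(t,1-t)$, equation \eqref{eq:stationary} reads
\[
(1-\beta)t^2-\bigl(\alpha'(1+\beta)-2\beta\bigr)t+\beta(\alpha'-1)=0.
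\]
For $\beta=1$ it gives $t=\frac12$. For $\beta<1$, the left side equals
$1-\alpha'<0$ at $t=1$, so the solution in $[0,1]$ is the smaller root. Both
cases agree with \eqref{eq:closed}. The limit follows from Item~2) of
Theorem~\ref{thm:two}, whose condition always holds when $n=2$.
\end{IEEEproof}

\section{Summary}\label{sec:summary}

Both R-EPIs of \cite{RS} follow from \eqref{eq:budget}, which says that a
probability increases by at most one. Completing a square and applying the
AM--GM inequality turn this statement into the sharpened Young's inequality.
H\"older's inequality then gives the bounds $N_\alpha(S_n)\ge B_\alpha(\ut)$.
Weights proportional to the entropy powers yield Theorem~\ref{thm:one}. The
Cauchy--Schwarz inequality shows that $\log B_\alpha$ is strictly concave, and
its stationary point yields Theorem~\ref{thm:two}.

\end{document}
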